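\documentclass[reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Normal Structure of Twisted Chevalley Groups]{A Short Proof of the Normal Structure Theorem for Twisted Chevalley Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
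Garge and Makadiya stated two structure theorems for a twisted Chevalley group $G_\sigma(R)$ over a commutative ring: the standard commutator formulas, and the classification by invariant ideals of the subgroups normalized by $E'_\sigma(R)$. We give a short proof that treats all types together and uses only the basic structure of split groups. In type ${}^3D_4$ the second statement is false for some rings. We prove it for every ring for which it is true, and we give the correct classification for the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $G_\pi(\Phi,R)$ be a Chevalley group over a commutative ring $R$, with $\Phi$ irreducible of rank at least $2$, and let $E_\pi(\Phi,R)$ be its elementary subgroup. An ideal $J$ of $R$ gives two subgroups. The group $E_\pi(\Phi,R,J)$ is the normal closure in $E_\pi(\Phi,R)$ of the root elements with parameter in $J$. The group $G_\pi(\Phi,R,J)$ consists of the elements that become central modulo $J$. The model for everything below is the following theorem.

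\begin{thm}[L. N. Vaserstein \cite{LV}, E. Abe \cite{EA3}]
Suppose that $1/2\in R$ if $\Phi$ has two root lengths, and that $1/6\in R$ if $\Phi=G_2$. Then $[E_\pi(\Phi,R),G_\pi(\Phi,R,J)]=E_\pi(\Phi,R,J)$ for all $J$. Each subgroup normalized by $E_\pi(\Phi,R)$ lies between $E_\pi(\Phi,R,J)$ and $G_\pi(\Phi,R,J)$ for exactly one $J$.
\end{thm}

Now let $\rho$ be a graph automorphism of order $n\in\{2,3\}$ preserving the weight lattice of $\pi$. Let $\theta$ be an automorphism of $R$ with $\theta^n=1$ and fixed ring $R_\theta$, and put $\sigma=\rho\theta$. The \emph{twisted Chevalley group} $G_\sigma(R)$ is the group of $\sigma$-fixed points of $G_\pi(\Phi,R)$. Its twisted root elements generate the subgroup $E'_\sigma(R)$.

For a $\theta$-invariant ideal $J$, the twisted root elements with parameters in $J$ generate a group $E'_\sigma(J)$, whose normal closure in $E'_\sigma(R)$ is written $E'_\sigma(R,J)$. We write $G_\sigma(J)$ for the kernel of $G_\sigma(R)\to G_\sigma(R/J)$, and $G_\sigma(R,J)$ for the preimage of the center.

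\begin{conv}
The type is ${}^2A_m$ $(m\geq3)$, ${}^2D_m$ $(m\geq 4)$, ${}^2E_6$ or ${}^3D_4$. We assume that $1/2\in R$, and in type ${}^3D_4$ that $1/3\in R$ as well.
\end{conv}

Put $\tr=1+\theta+\dots+\theta^{n-1}$, and call an ideal $J$ \emph{trace-stable} if $\tr(J)\subset J$. For $n=2$ this is the same as being $\theta$-invariant. For $n=3$ it can be weaker.

\begin{thm}[Main Theorem 1]\label{main1}
For every $\theta$-invariant ideal $J$ of $R$,
\[
E'_\sigma(R,J)=[E'_\sigma(R),E'_\sigma(J)]=[E'_\sigma(R),G_\sigma(R,J)]=[G_\sigma(R),E'_\sigma(R,J)].
\]
\end{thm}

\begin{thm}[Main Theorem 2]\label{main2}
In type ${}^3D_4$, suppose that all trace-stable ideals of $R$ are $\theta$-invariant. For every subgroup $H$ of $G_\sigma(R)$ normalized by $E'_\sigma(R)$, exactly one $\theta$-invariant ideal $J$ satisfies
\[
E'_\sigma(R,J)\subset H\subset G_\sigma(R,J).
\]
\end{thm}

These are Theorems 1.3 and 1.4 of S. M. Garge and D. H. Makadiya \cite{GM}, except that the extra hypothesis in type ${}^3D_4$ is absent there. \emph{Without it the statement is false.} Take
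\[
R=\mathbb Q[y,z]/(y,z)^2,\qquad \theta(y)=z,\quad\theta(z)=-y-z .
\]
The only proper invariant ideals are $0$ and $(y,z)$. The abelian group $G_\sigma((y,z))$ is a sum of two copies of the $7$-dimensional module of $G_2(\mathbb Q)$, and a single copy is a normal subgroup belonging to neither ideal. It belongs to the trace-stable ideal $(y)$. The next theorem shows that our hypothesis is necessary, and replaces Theorem \ref{main2} when it fails. The group $E'_\sigma(R,J)$ for trace-stable $J$ is defined in the appendix.

\begin{thm}\label{main3}
Let the type be ${}^3D_4$, with no hypothesis on the ideals of $R$.
\begin{enumerate}[(a)]
\item If $H\subset G_\sigma(R)$ is normalized by $E'_\sigma(R)$, then $[H,E'_\sigma(R)]=E'_\sigma(R,J)$ for exactly one trace-stable ideal $J$, and $E'_\sigma(R,J)\subset H\subset G_\sigma(R,J+\theta J)$.
\item If $J$ is trace-stable but not $\theta$-invariant, then the conclusion of Theorem \ref{main2} fails for $H=E'_\sigma(R,J)$.
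\end{enumerate}
\end{thm}

That a classification by ideals can fail for triality has been pointed out by E. I. Bunina and Makadiya \cite{BM}, who determine the maximal normal subgroups. The ring above, and the role of the trace, appear in the study of automorphisms in \cite{BBM}. We know of no earlier version of Theorem \ref{main3}(a). The faulty step in \cite{GM} is Case (E4) of Lemma 8.5, which uses the parameter $rs\pm r's'$ where Case (E3) supplies $r's\pm rs'$.

K. Suzuki treated local rings in \cite{KS1}, the center in \cite{KS3} and the normality of $E'_\sigma(R)$ in \cite{KS2}. The proof in \cite{GM} builds on the last two papers and on long computations, type by type. The simplest earlier approach known to us is that of A. Stepanov \cite{St} for split groups, extended by A. Stavrova and Stepanov \cite{SS} to isotropic reductive groups. It covers the case where $R$ is Galois of degree $n$ over $R_\theta$; in general $G_\sigma$ is not a reductive group scheme over $R_\theta$. That proof imports normality, perfectness, the centralizer of the elementary subgroup and the level computation from four other papers. Its plan is to combine a generic element with separate arguments for fields and for the Jacobson radical.

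Our proof needs none of these inputs, and it rests on three observations.
\begin{itemize}
\item Changes of sign isolate the leading term of any commutator of root elements. The level is then read off from the Jacobi identity, without tables of commutators.
\item Near a maximal ideal, every element is conjugate into the big cell by a \emph{global} elementary element. So only the big cell has to be considered.
\item A long root element determines the filtration of the Lie algebra attached to its coroot. This gives at once the extraction from parabolic subgroups and the facts we need about centralizers.
\end{itemize}
Several ideas are borrowed. The descending induction inside the big cell is Stepanov's \cite[Lemma 4.2]{St}; we arrange it so that it tolerates denominators. Clearing denominators goes back to Quillen, Suslin and G. Taddei \cite{GT}, and we use A. Bak's form of it \cite{Bak}. The double ring is M. Stein's \cite{MS}. The reduction modulo the level and the use of the three subgroups lemma are standard (see \cite{LV,St}). Lemma \ref{gauss} is a form of the Gauss decomposition, and the filtration in Lemma \ref{cent} is that of Jacobson and Morozov.

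The paper is arranged as follows. Section \ref{sec:TCG} fixes notation and lists the facts that we quote. Sections \ref{sec:E} and \ref{sec:loc} contain two lemmas on commutators and two on localization. Theorem \ref{main1} is proved in Section \ref{sec:rel}. Section \ref{sec:main} deduces Theorem \ref{main2} from two propositions, which are proved in Sections \ref{sec:level} and \ref{sec:extr}. The appendix proves Theorem \ref{main3} and is not used elsewhere.

\section{Twisted Chevalley Groups}\label{sec:TCG}

We put $k=\mathbb Z[1/(2n)]$, $K=R_\theta$, $E=E'_\sigma(R)$ and $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Chevalley Groups}
Let $G=G_\pi(\Phi,-)$, with maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\LL$ be the $k$-span of a Chevalley basis, with $[e_\alpha,e_{-\alpha}]=h_\alpha$. The adjoint representation maps $G$, with central kernel, to the adjoint group $G_{\ad}\subset GL(\LL)$.

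An element $\mu$ of the coroot lattice defines a grading $\LL=\bigoplus\LL^i$ and a parabolic subgroup $P(\mu)=L(\mu)\ltimes U(\mu)$. We quote the following facts, the first two from \cite[\S2.1]{CGP} and \cite[\S\S4.1, 5.1]{Con}, the third from \cite[\S3]{RS}.
\begin{enumerate}[(C1)]
\item The group $U(\mu)$ is nilpotent. Its elements factor uniquely, in any given order, into root elements $x_\alpha(t)$ with $\langle\alpha,\mu\rangle>0$. Multiplication $U(-\mu)\times P(\mu)\to G$ is an open immersion. If $\mu$ is regular, then $L(\mu)=T$.
\item In $G_{\ad}$, over any $k$-algebra, $L(\mu)$ is the stabilizer of the grading, $P(\mu)$ is the stabilizer of the filtration $(\LL^{\geq i})$, and $U(\mu)$ is the subgroup of $P(\mu)$ acting trivially on the successive quotients.
\item Over a field, $G$ is the disjoint union of the cells $B^-wB$, with $w$ in the Weyl group. If $\ell(vw)=\ell(w)-\ell(v)$, then $B^-vB^-wB=B^-vwB$.
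\end{enumerate}

\subsection{Twisted Root System}
For this subsection and the next, see \cite[\S11]{RS} and \cite{EA1}. The orthogonal projection of $\Phi$ to the fixed space of $\rho$ is an irreducible root system $\Psi$ of rank at least $2$:
\[
\begin{array}{c|ccccc}
\text{type}&{}^2A_{2m-1}&{}^2A_{2m}&{}^2D_m&{}^2E_6&{}^3D_4\\ \hline
\Psi&C_m&BC_m&B_{m-1}&F_4&G_2
\end{array}
\]
Let $\Psi_0$ be its set of indivisible roots. In type $BC_m$ the roots are written $\pm\eps_i$, $\pm\eps_i\pm\eps_j$, $\pm2\eps_i$.

The fiber $\Phi_b$ over $b\in\Psi$ is a $\rho$-orbit. It has one element if $b$ is a longest root of $\Psi$, and $n$ elements otherwise. These are pairwise orthogonal unless $2b\in\Psi$, when they form a base of a system $A_2$. We choose the Chevalley basis so that $\rho(e_\beta)=e_{\rho\beta}$ for $\beta$ over $\Psi_0$, and $\rho(e_\beta)=-e_\beta$ for the other $\beta$ \cite[Proposition 3.1]{EA1}. Let $\LL_b$ be the span of the $e_\beta$ with $\beta\in\Phi_b$.

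For $c\in\Psi_0$ put $e_c=\sum_{\gamma\in\Phi_c}e_\gamma$. Put $f_c=2e_{-c}$ if $2c\in\Psi$, and $f_c=e_{-c}$ otherwise. Then $e_c$, $f_c$ and $h_c=[e_c,f_c]$ form an $\mathfrak{sl}_2$-triple fixed by $\rho$, and $h_c$ acts on $\LL_b$ as the scalar $\langle b,c^\vee\rangle$.

\subsection{Root Elements}
For an invariant ideal $J$ put $\g_b(J)=(\LL_b\otimes J)^\sigma$, and let $\g_b=\g_b(R)$. As $n$ is invertible, forming $\g_b$ commutes with passing to $R/J$ and with inverting elements of $K$.

For $X=\sum t_\beta e_\beta\in\g_b$ let $x_b(X)=\exp X\in G_\sigma(R)$. Explicitly, this is $\prod x_\beta(t_\beta)$, followed by the factor $x_{\beta+\rho\beta}(-\frac12N_{\beta,\rho\beta}t_\beta t_{\rho\beta})$ if $2b\in\Psi$. Thus
\begin{equation}\label{add}
x_b(X)x_b(Y)=x_b(X+Y)\,x_{2b}(\tfrac12[X,Y]),
\end{equation}
where the last factor is omitted if $2b\notin\Psi$. The sets $x_b(\g_b(J))$, $b\in\Psi$, generate $E'_\sigma(J)$. (The element $x_{[\beta]}(t,u)$ of \cite{GM} is a product $x_b(X)x_{2b}(Y)$ with coordinates $t$ and $\pm(u-t\theta(t)/2)$.)

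By (C1), elements of $U_\sigma(R)=U(R)^\sigma$ factor uniquely, in any given order, into elements $x_b(X)$ with $b>0$. For non-proportional $b,c\in\Psi$, Chevalley's commutator formula becomes
\begin{equation}\label{comm}
[x_b(X),x_c(Y)]=\prod_{i,j\geq1}x_{ib+jc}\bigl(C_{ij}(X,Y)\bigr),\qquad C_{11}(X,Y)=[X,Y].
\end{equation}
The order of the factors may be prescribed, and $C_{ij}$ is a polynomial map over $k$, homogeneous of degree $i$ in $X$ and $j$ in $Y$. We never need the other $C_{ij}$ explicitly.

For $c\in\Psi_0$, the elements $x_c(te_c)$ and $x_{-c}(tf_c)$ are the images of the elementary matrices under a homomorphism $SL_2\to G$ over $k$. Hence $w_c=x_c(e_c)x_{-c}(-f_c)x_c(e_c)\in E$ satisfies
\begin{equation}\label{weyl}
w_c^2=c^\vee(-1),\qquad x_c(e_c)=x_{-c}(f_c)\,w_c\,x_{-c}(f_c).
\end{equation}
This element normalizes $T$, induces the reflection $s_c$ on $\Psi$, and conjugates $x_b(\g_b(J))$ onto $x_{s_cb}(\g_{s_cb}(J))$. For simple $c$ it represents the longest element of the group generated by the $s_\gamma$, $\gamma\in\Phi_c$.

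\begin{lemma}\label{sl2}
Let $c\in\Psi_0$ and $b\in\Psi$ be non-proportional, with $b+c\in\Psi$. The map $\ad e_c\colon\g_b(J)\to\g_{b+c}(J)$ is injective if $(b,c)<0$, and surjective if $(b+c,c)>0$. In either case it is bijective if $|\Phi_b|=|\Phi_{b+c}|$.
\end{lemma}

\begin{proof}
Over $\mathbb Q$, the space $\bigoplus_j\LL_{b+jc}$ is a module for $\langle e_c,f_c\rangle$ whose highest weights $p$ are at most $n$. The eigenvalues of $f_ce_c$ on a negative weight space, and of $e_cf_c$ on a positive one, are of the form $i(p+1-i)$ with $1\leq i\leq p$. These are units of $k$. So $\ad e_c\colon\LL_b\to\LL_{b+c}$ has a left, respectively right, inverse over $k$ that commutes with $\rho$. If the ranks agree, this inverse is two-sided.
\end{proof}

In particular, in type $BC_m$ and for $j\neq1$,
\begin{equation}\label{BC}
\ad e_{\eps_j}\colon\g_{\eps_1}(J)\to\g_{\eps_1+\eps_j}(J)\ \text{ and }\ \ad e_{-\eps_j}\colon\g_{\eps_1+\eps_j}(J)\to\g_{\eps_1}(J)\ \text{ are bijective.}
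\end{equation}

\section{The Group \texorpdfstring{$E'_\sigma(R)$}{E(R)}}\label{sec:E}

\begin{lemma}\label{isolate}
Let $H\subset G_\sigma(R)$ be normalized by $E$. Let $b,c\in\Psi$ be non-proportional with $b+c\in\Psi$, and let $X\in\g_b$, $Y\in\g_c$. If $[x_b(sX),x_c(tY)]\in H$ for all $s\in\mathbb Z$ and $t\in k$, then $x_{b+c}([X,Y])\in H$. The hypothesis holds whenever $[x_b(X),E]\subset H$, and in particular when $x_b(X)\in H$.
\end{lemma}

\begin{proof}
In a root system, $ib+jc$ is not a root if $i,j\geq 1$ and $i+j\geq6$. At most one such root has $i+j=4$, and a coefficient $3$ occurs only in $G_2$.

We compute in $E/(E\cap H)$. By \eqref{comm}, the hypothesis reads $F_0(s,t)F_1(s,t)=1$, where $F_0$ collects the factors with $i+j$ even and $F_1$ those with $i+j$ odd. The factors of $F_0$ commute with each other, and so do those of $F_1$. Replacing $(s,t)$ by $(-s,-t)$ fixes $F_0$ and inverts $F_1$. Hence $F_0(s,t)^2=1$. Now
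\[
F_0(s,t)=x_{b+c}(st[X,Y])\;x_{ib+jc}(s^it^jZ),\qquad i+j=4,
\]
for some $Z$; if the second factor is absent, read $j=2$. Exchanging the roles of $s$ and $t$ if necessary, assume $j\geq2$. Then
\[
1=F_0(1,2)^2F_0(1,1)^{-2^{j+1}}=x_{b+c}\bigl((4-2^{j+1})[X,Y]\bigr).
\]
The number $4-2^{j+1}$ is $-4$, or $-12$ in $G_2$. It is a unit of $k$ independent of $Y$, so we may divide $Y$ by it. The last assertion follows from $x_b(sX)=x_b(X)^s$.
\end{proof}

\begin{lemma}\label{gen}
\begin{enumerate}[(a)]
\item For every invariant ideal $J$ we have $E'_\sigma(R,J)=[E,E'_\sigma(J)]$. In particular $E$ is perfect.
\item For $s\in K$ and $b\in\Psi$, the set $x_b(s^2\g_b)$ lies in the group generated by the sets $x_{b'}(s\g_{b'})$ with $b'$ not proportional to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $b$, choose $c\in\Psi_0$ not proportional to $b$ with $(b,c)>0$. By Lemma \ref{sl2}, each $X\in\g_b(J)$ equals $[X',e_c]$ for some $X'\in\g_{b-c}(J)$.

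(a) The group $H=[E,E'_\sigma(J)]$ is normal in $E$ and lies in $E'_\sigma(R,J)$. It contains $x_b(X)$ by Lemma \ref{isolate} applied to $X'$ and $e_c$.

(b) Take $J=R$ and expand $[x_{b-c}(sX'),x_c(se_c)]$ by \eqref{comm}. The only factors whose roots are proportional to $b$ are $x_b(s^2X)$ and, if $2b\in\Psi$, one in $x_{2b}(s^2\g_{2b})$. So the claim follows first for the roots $b$ with $2b\notin\Psi$, and then for the others.
\end{proof}

\section{Localization}\label{sec:loc}

Fix a maximal ideal $\m$ of $K$ and put $S=K\setminus\m$. Let $\psi\colon G_\sigma(R)\to G_\sigma(R_S)$ be the localization map. The ring $R$ is integral over $K$, and the maximal ideals of $R_S$ correspond to those of $R$ over $\m$, which form one $\theta$-orbit. For $s\in S$ put $E_s=\langle x_b(s\g_b)\mid b\in\Psi\rangle\subset E\cap G_\sigma(sR)$.

\begin{lemma}\label{gauss}
For each $g\in G_\sigma(R_S)$ there is $u\in U_\sigma(R)$ such that
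\[
\psi(u)g\in U^-_\sigma(R_S)\,T_\sigma(R_S)\,U_\sigma(R_S).
\]
\end{lemma}

\begin{proof}
Fix a maximal ideal $\mathfrak M$ of $R$ over $\m$. Choose $u$ so that the image of $\psi(u)g$ in $G(R/\mathfrak M)$ lies in a cell $B^-wB$ with $\ell(w)$ minimal. Suppose $w\neq1$. Take a simple root $\gamma$ with $\ell(s_\gamma w)<\ell(w)$, and let $c$ be its projection.

If $\theta\mathfrak M\neq\mathfrak M$, the Chinese remainder theorem gives $X\in\g_c$ congruent to $e_\gamma$ modulo $\mathfrak M$; put $v=s_\gamma$. If $\theta\mathfrak M=\mathfrak M$, then $\sigma$ acts on $G(R/\mathfrak M)$, so $w$ commutes with $\rho$ and $\ell(s_{\gamma'}w)<\ell(w)$ for all $\gamma'\in\Phi_c$. In that case put $X=e_c$, and let $v$ be the class of $w_c$. In both cases $\ell(vw)=\ell(w)-\ell(v)$, and $x_c(X)$ reduces into $B^-vB^-$; see \eqref{weyl}. By (C3), the element $x_c(X)u$ contradicts the choice of $u$.

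So $\psi(u)g$ lies in the big cell $U^-TU$ modulo $\mathfrak M$. Being $\sigma$-fixed, it does so modulo every maximal ideal of $R_S$. The big cell is open, so it contains $\psi(u)g$ over $R_S$. The three factors are unique, hence $\sigma$-fixed.
\end{proof}

\begin{lemma}\label{cont}
For $g\in G_\sigma(R_S)$ and $s\in S$ there is $s'\in S$ with $g\,\psi(E_{s'})\,g^{-1}\subset\psi(E_s)$.
\end{lemma}

\begin{proof}
The elements $g$ having this property for all $s$ are closed under products. By Lemma \ref{gauss} it is enough to treat torus elements and root elements. For $g\in T_\sigma(R_S)$ take $s'=rs$, where $r\in S$ is a common denominator of the $\beta(g)$, $\beta\in\Phi$.

For $g=x_c(Y/r)$ with $Y\in\g_c$ and $r\in S$, take $s'=(r^3s)^2$. By Lemma \ref{gen}(b), $E_{s'}$ lies in the group generated by the $x_b(r^3sX)$ with $X\in\g_b$ and $b$ not proportional to $c$. The commutator of $g$ with such a generator is a product of root elements with parameters $r^{3j-i}s^jC_{ij}(Y,X)$. Since $i\leq3$, it lies in $\psi(E_s)$.
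\end{proof}

If $R$ is Noetherian, some $s_0\in S$ annihilates the kernel of $R\to R_S$. If $s_0r$ lies in this kernel, then so does $r$, and $s_0r=0$. Therefore
\begin{equation}\label{inj}
R\to R_S\text{ is injective on }s_0R,\quad\text{and}\quad\psi\text{ is injective on }G_\sigma(s_0R).
\end{equation}

\section{The Subgroup \texorpdfstring{$E'_\sigma(R,J)$}{E(R,J)}}\label{sec:rel}

\begin{prop}\label{normal}
The group $E$ is normal in $G_\sigma(R)$.
\end{prop}

\begin{proof}
We show that $gx_b(X)g^{-1}\in E$ for $g\in G_\sigma(R)$ and $X\in\g_b$. Both $g$ and $X$ are defined over a finitely generated $\theta$-stable subring, so we may assume $R$ Noetherian. Put
\[
I_b=\{s\in K\mid g\,x_b(s\g_b)\,g^{-1}\subset E\}.
\]
Given $\m$, Lemma \ref{cont} provides $s'\in S$ with $\psi(gE_{s'}g^{-1})\subset\psi(E_{s_0})$, and we may take $s'$ divisible by $s_0$. Both groups lie in $G_\sigma(s_0R)$, so $gE_{s'}g^{-1}\subset E_{s_0}$ by \eqref{inj}. Thus $I_b$ is contained in no maximal ideal of $K$. If $2b\notin\Psi$, then $I_b$ is an ideal by \eqref{add}, so $I_b=K$. Knowing this, \eqref{add} shows that the remaining $I_b$ are ideals too, and so they equal $K$.
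\end{proof}

\noindent\emph{Proof of Theorem \ref{main1}.}
Let $D=\{(r,r')\in R\times R\mid r-r'\in J\}$, with $\theta$ acting on both entries. Then $G_\sigma(D)$ consists of the pairs of elements of $G_\sigma(R)$ that agree modulo $J$. We claim that
\[
(z,1)\in E'_\sigma(D)\iff z\in E'_\sigma(R,J).
\]
The group $E'_\sigma(D)$ contains $(e,e)$ for $e\in E$ and $(z,1)$ for $z\in E'_\sigma(J)$, which gives one implication. For the other, the two entries of each generator of $E'_\sigma(D)$, hence of each element, agree modulo $E'_\sigma(R,J)$ by \eqref{add}.

Apply Proposition \ref{normal} to $D$. Conjugating $(z,1)$ by $(g,g)$ shows that $E'_\sigma(R,J)$ is normal in $G_\sigma(R)$. Taking the commutator of $(g,1)$, for $g\in G_\sigma(J)$, with $(e,e)$ shows that $[G_\sigma(J),E]\subset E'_\sigma(R,J)$. Hence $[[G_\sigma(R,J),E],E]\subset E'_\sigma(R,J)$. Since $E$ is perfect, the three subgroups lemma gives $[G_\sigma(R,J),E]\subset E'_\sigma(R,J)$.

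So all three commutator subgroups in the theorem lie in $E'_\sigma(R,J)$. Each contains $[E,E'_\sigma(J)]$, which equals $E'_\sigma(R,J)$ by Lemma \ref{gen}(a). \qed

\section{Proof of Theorem \ref{main2}}\label{sec:main}

Let $d$ and $a$ be the dominant roots of $\Psi$ of the greatest and the second greatest length. Then $\Phi_a$ consists of $n$ orthogonal roots. Fix $\alpha\in\Phi_a$, and for $t\in R$ put
\[
X_t=\sum_{i=0}^{n-1}\theta^i(t)\,e_{\rho^i\alpha}\in\g_a,\qquad x(t)=x_a(X_t).
\]
The map $t\mapsto X_t$ is an additive bijection $R\to\g_a$. Let $H\subset G_\sigma(R)$ be a subgroup normalized by $E$. Its \emph{level} is the additive group
\[
J(H)=\{t\in R\mid x(t)\in H\}.
\]
The theorem follows from two propositions, proved in Sections \ref{sec:level} and \ref{sec:extr}.

\begin{prop}\label{level}
\begin{enumerate}[(a)]
\item The level $J(H)$ is a trace-stable ideal. It contains every $t$ such that $[x(t),E]\subset H$.
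\item If $I\subset J(H)$ is an invariant ideal, then $E'_\sigma(R,I)\subset H$.
\item If $H\cap U_\sigma(R)\neq1$, then $J(H)\neq0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{extract}
If $G$ is adjoint and $H\cap U_\sigma(R)=1$, then $H=1$.
\end{prop}

\noindent\emph{Proof of Theorem \ref{main2}.}
Let $I\subset J(H)$ be an invariant ideal. Theorem \ref{main1} and Proposition \ref{level}(b) give $[HG_\sigma(R,I),E]\subset H$. By Proposition \ref{level}(a),
\begin{equation}\label{same}
J\bigl(HG_\sigma(R,I)\bigr)=J(H).
\end{equation}
The ideal $J=J(H)$ is trace-stable, hence invariant: this is automatic for $n=2$ and assumed for $n=3$. So $E'_\sigma(R,J)\subset H$.

Let $\overline H$ be the image of $H$ under $G_\sigma(R)\to G_{\ad,\sigma}(R/J)$. It is normalized by the elementary subgroup, onto which $E$ maps. The kernel of this map lies in $G_\sigma(R,J)$, so $\overline H$ has level $0$ by \eqref{same}. Propositions \ref{level}(c) and \ref{extract} give $\overline H=1$. Hence $H\subset G_\sigma(R,J)$.

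For uniqueness, let $I$ be invariant with $E'_\sigma(R,I)\subset H\subset G_\sigma(R,I)$. Clearly $I\subset J(H)$. If $t\in J(H)$, then $[x(t),E]\subset G_\sigma(I)$, so $t\in J(G_\sigma(I))=I$ by Proposition \ref{level}(a). Thus $I=J(H)$. \qed

\medskip
For any $R$, the argument shows:
\begin{equation}\label{iff}
\text{the conclusion of Theorem \ref{main2} holds for $H$ if and only if $J(H)$ is invariant,}
\end{equation}
and then the ideal in that conclusion is $J(H)$.

\section{Proof of Proposition \ref{level}}\label{sec:level}

Put $J=J(H)$ and $\n_b=\{X\in\g_b\mid x_b(X)\in H\}$. By Lemma \ref{isolate}, if $b,c$ are non-proportional and $b+c\in\Psi$, then
\begin{equation}\label{closed}
[X,Y]\in\n_{b+c}\qquad(X\in\n_b,\ Y\in\g_c).
\end{equation}
Let $\Phi_d=\{\delta\}$. As $\langle a,d^\vee\rangle=1$, the vector $\alpha'=\delta-\alpha$ is a root. It lies over $a'=d-a$, which has the same length as $a$. The integer $\langle\alpha,(\rho^i\alpha')^\vee\rangle=1-\langle\alpha,(\rho^i\alpha)^\vee\rangle$ is $-1$ for $i=0$, and $1$ for $0<i<n$.

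\medskip\noindent\emph{Proof of} (a). Suppose $[x(t),E]\subset H$; this holds for all $t\in J$. Let $c$ be a root not proportional to $a$, and let $Y\in\g_c$, $Z\in\g_{-c}$. By Lemma \ref{isolate} and \eqref{closed}, both $[[X_t,Y],Z]$ and $[[X_t,Z],Y]$ lie in $\n_a$. So does their difference $[X_t,[Y,Z]]$. Since $[Y,Z]$ lies in the Cartan subalgebra, this says that
\[
\alpha([Y,Z])\,t\in J .
\]
Take first $c\in\Psi_0$ with $(a,c)>0$, and $Y=re_c$, $Z=f_c$ with $r\in K$. As $\langle a,c^\vee\rangle$ is a unit of $k$, we get $Kt\subset J$. Take next $Y=\sum\theta^i(r)e_{\rho^i\alpha'}$ and $Z=e_{-a'}$ with $r\in R$. We get $(\tr(r)-2r)t\in J$. Together these give $Rt\subset J$. So $t\in J$, and $J$ is an ideal.

Finally, let $t\in J$ and write $\rho(e_\delta)=\eta e_\delta$, where $\eta=-1$ in type $BC_m$ and $\eta=1$ otherwise. With $t'=\sum\eta^i\theta^i(t)$ we have $[X_t,e_{a'}]=\pm t'e_\delta$, and the bracket of this with $e_{-a'}$ is $\pm X_{t'}$. So $t'\in J$ by \eqref{closed}. As $t'$ is $\tr(t)$ or $2t-\tr(t)$, the ideal $J$ is trace-stable.

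\medskip\noindent\emph{Proof of} (b). We have $\g_a(I)\subset\n_a$. By Lemma \ref{sl2}, $\g_d(I)=[\g_a(I),e_{a'}]\subset\n_d$. In type $BC_m$, where $a=\eps_1+\eps_2$, we also get $\g_{\eps_1}(I)\subset\n_{\eps_1}$ from \eqref{BC}. This covers every root length, and conjugation by the $w_c$ gives $E'_\sigma(I)\subset H$.

\medskip\noindent\emph{Proof of} (c). It is enough to find a root $b$ with $\n_b\neq0$. Indeed, we may then assume that $b$ is $a$, $d$ or, in type $BC_m$, $\eps_1$. In the last two cases $\ad e_{-a'}$, respectively $\ad e_{\eps_2}$, maps $\n_b$ injectively into $\n_a$.

The nontrivial normal subgroup $H\cap U_\sigma(R)$ of the nilpotent group $U_\sigma(R)$ contains a central element $u\neq1$. Factor $u$ in order of increasing height, and let $x_b(X)$ be its first nontrivial factor. For a simple root $c$, the component of $[u,x_c(e_c)]=1$ at $b+c$ is $[X,e_c]$, which therefore vanishes. So $b$ is dominant by Lemma \ref{sl2}, and in type $BC_m$ we have $b\neq\eps_1$ by \eqref{BC}. Thus $b\in\{a,d\}$.

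As $(b,c)\geq0$, the vector $ib+jc$ with $i,j\geq 1$ is too long to be a root unless $i=j=1$. So $x_b(X)$ commutes with every $x_c(e_c)$ with $c$ simple. We can remove it from $u$ and repeat the argument, which used only this commutation. It follows that
\[
u=x_a(X)\,x_d(Y)\qquad(X\in\g_a,\ Y\in\g_d),
\]
and the two factors commute. If $X=0$, then $\n_d\neq0$.

Suppose $X\neq0$. In each type $a$ and $d$ are multiples of different fundamental weights, so some simple root $c$ has $(a,c)>0=(d,c)$. As $d$ is longest, $x_{-c}(\g_{-c})$ commutes with $x_d(Y)$. Hence
\[
[x_a(sX),x_{-c}(te_{-c})]=[u^s,x_{-c}(te_{-c})]\in H\qquad(s\in\mathbb Z,\ t\in k).
\]
Lemmas \ref{isolate} and \ref{sl2} give $0\neq[X,e_{-c}]\in\n_{a-c}$. \qed

\section{Proof of Proposition \ref{extract}}\label{sec:extr}

In this section $G$ is adjoint, and a \emph{long root} means a long root of $\Psi_0$. The subgroups $P(\mu)$, $L(\mu)$, $U(\mu)$ and the Lie algebra $\LL$ are taken over $R_S$, and $\mu$ is always fixed by $\rho$.

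\begin{lemma}\label{cent}
Let $c$ be a long root, $s\in S$ and $g\in G(R_S)$.
\begin{enumerate}[(a)]
\item If $g$ commutes with $x_c(se_c)$ or with $\ad e_c$, then $g\in P(c^\vee)$.
\item If $g$ commutes with $x_b(se_b)$ for all $b\in\Psi_0$ with $(b,c)>0$, then $g\in U(c^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The grading defined by $c^\vee$ has degrees $-2,\dots,2$, and $N=\ad e_c$ has degree $2$. So $N^3=0$ and $x_c(se_c)-x_c(se_c)^{-1}=2sN$. Hence $g$ commutes with $N$ in both cases. The maps $N\colon\LL^{-1}\to\LL^1$ and $N^2/2\colon\LL^{-2}\to\LL^2$ are restrictions of $w_c$, so they are bijective. Therefore
\[
\LL^{\geq2}=\operatorname{im}N^2,\quad\LL^{\geq-1}=\ker N^2,\quad\LL^{\geq1}=N(\LL^{\geq-1}),\quad\LL^{\geq0}=N^{-1}(\LL^{\geq2}).
\]
Thus $g$ preserves the filtration, and (C2) applies.

(b) By (a), $g=lu$ with $l\in L(c^\vee)$ and $u\in U(c^\vee)$. Let $(b,c)>0$. The term of lowest degree in $x_b(se_b)-1$ is $s\ad e_b$, so $l$ commutes with $\ad e_b$. The map $\ad$ is injective on the span of the root vectors, since one can pair with the opposite root vectors. So $le_b=e_b$. Also $N^2(le_{-c})=l(-2e_c)=N^2e_{-c}$, whence $le_{-c}=e_{-c}$.

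Let $b,b'\in\Psi_0$ be distinct with $(b,b')>0$. Then $b-b'\in\Psi_0$, and Lemma \ref{sl2} for the ring $k$ gives $e_b\in k\,[e_{b'},e_{b-b'}]$. Taking $b'=-c$, we see that $l$ fixes $e_b$ whenever $(b,c)<0$. If $(b,c)=0$, we can choose $b'$ with $(b',c)\neq0$, because such roots span the space. So $l$ fixes $e_b$ for every $b\in\Psi_0$.

By (a), $l\in P(b^\vee)\cap P(-b^\vee)=L(b^\vee)$ for all long $b$. Some integer combination of these coroots is regular, so $l\in T$ by (C1) and (C2). Since $l$ fixes each $e_b$, all simple roots of $\Phi$ are trivial on $l$. Hence $l=1$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{extract}.}
Each element of $H$ is defined over a finitely generated $\theta$-stable subring $R'$. Replacing $R$ and $H$ by $R'$ and $H\cap G(R')$, we may assume $R$ Noetherian. It suffices to prove $\psi(H)=1$ for every maximal ideal $\m$ of $K$. Take $s_0$ as in \eqref{inj} and put
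\[
\HH=\psi\bigl(H\cap G_\sigma(s_0R)\bigr).
\]
This group is normalized by $\psi(E)$.

\medskip\noindent\textbf{Step 1: $\HH\cap U(\mu)=1$ for every $\mu$.}
After conjugating by elements $w_c$, we may assume $U(\mu)\subset U$. Let $h\in H\cap G_\sigma(s_0R)$ with $\psi(h)\in U$. By (C2), membership in $U$ is the vanishing of certain entries of $h-1$. These entries lie in $s_0R$, so $h\in U_\sigma(R)$ by \eqref{inj}, and $h=1$.

\medskip\noindent\textbf{Step 2: $\HH\cap P(\mu)=1$ for every $\mu\neq0$.}
Let $g$ lie in this intersection. If $b\in\Psi_0$ and $\langle b,\mu\rangle>0$, then $[g,x_b(e_b)]\in\HH\cap U(\mu)=1$. One such root, say $c$, is long, so $g\in P(c^\vee)$ by Lemma \ref{cent}(a). Repeat the argument with $\mu=c^\vee$. Lemma \ref{cent}(b) gives $g\in U(c^\vee)$, so $g=1$.

\medskip\noindent\textbf{Step 3: $\HH\cap U^-TU=1$.}
Let $c$ be a long simple root. As the rank is at least $2$, there is a dominant $\mu\neq0$ with $\langle c,\mu\rangle=0$. Put $P=P(\mu)$ and $Q_0=U(-\mu)$, so that $U^-TU\subset Q_0P$. The root subgroup $C=x_c(\g_c(R_S))$ lies in $L(\mu)$. Put $Q_{i+1}=[Q_i,C]\subset Q_0$. Both $Q_0$ and $C$ lie in the nilpotent group $U(c^\vee-3\mu)$, so $Q_i=1$ for large $i$.

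We prove $\HH\cap Q_iP=1$ by descending induction on $i$, starting from Step 2. Let $g=qp\in\HH$ with $q\in Q_i$ and $p\in P$. The factors are unique, so $p$ is $\sigma$-fixed. By Lemma \ref{cont} there is $s\in S$ such that, with $y=x_c(se_c)$, the element $y'=p^{-1}yp\in P$ lies in $\psi(E)$. Then
\[
[g,y']=qyq^{-1}y'^{-1}=[q,y]\cdot yy'^{-1}\in\HH\cap Q_{i+1}P=1 .
\]
Since $Q_0\cap P=1$, we get $y'=y$. So $g$ commutes with $y$. By Lemma \ref{cent}(a) it lies in $P(c^\vee)$, and $g=1$ by Step 2.

\medskip\noindent\textbf{Step 4: $\psi(H)=1$.}
Let $g\in\HH$ and take $u$ as in Lemma \ref{gauss}. Then $\psi(u)g\psi(u)^{-1}\in\HH\cap U^-TU=1$. Thus $\HH=1$. Since $[H,E_{s_0}]\subset H\cap G_\sigma(s_0R)$, the group $\psi(H)$ commutes with every $x_b(s_0e_b)$. By Lemma \ref{cent}(b), $\psi(H)\subset U(c^\vee)\cap U(-c^\vee)=1$. \qed

\appendix

\section{Levels in Type \texorpdfstring{${}^3D_4$}{3D4}}

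Let $n=3$, so that $a$ is a short root of $G_2$. For a trace-stable ideal $J$, define $E'_\sigma(R,J)$ as the normal closure of $x(J)$ in $E$. By Proposition \ref{level}(b), this agrees with the earlier definition when $J$ is invariant.

Fix such a $J$. Put $J_0=J\cap\theta J$ and $J_1=J+\theta J$, and let $\mathfrak d$ be the ideal generated by all $r-\theta(r)$. Since $\theta^2=\tr-1-\theta$, the ideals $J_0$ and $J_1$ are invariant. Also $\tr(J_1)\subset J_0$, whence $J_1\subset J_0+\mathfrak d$. For $t\in J$ and $r\in R$, the identity
\[
\tr(rt)-\theta^2(r)\tr(t)=\bigl(r-\theta^2(r)\bigr)t+\bigl(\theta(r)-\theta^2(r)\bigr)\theta(t)
\]
shows that $\mathfrak d\cdot\theta J\subset J$. Hence $\mathfrak dJ_1\subset J_0$ and $J_1^2\subset J_0$. In particular, the hypothesis of Theorem \ref{main2} holds if $\mathfrak d=R$, that is, in the Galois case.

As $J_1/J_0$ has square zero and $2$ is invertible, the kernel of $G(R/J_0)\to G(R/J_1)$ is $\LL\otimes J_1/J_0$, with the adjoint action. So there is an $E$-equivariant homomorphism
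\[
\phi\colon G_\sigma(J_1)\to\MM=(\LL\otimes J_1/J_0)^\sigma,\qquad\ker\phi=G_\sigma(J_0),\quad\phi(x(t))=X_t .
\]
Since $\mathfrak d$ annihilates $J_1/J_0$, the generators of $E$ act on $\MM$ as the operators $\exp(r\ad e_c)$ with $r\in K$ and $c\in\Psi$. The module $J_1/J_0$ has no nonzero $\theta$-fixed element, so $\MM=\MM_0\oplus\bigoplus_b\MM_b$, where $b$ runs over the short roots.

\begin{lemma}\label{module}
Let $\NN$ be an $E$-stable subgroup of $\MM$. Then $\NN$ is stable under all $r\ad e_c$ with $r\in K$. It is the sum of its homogeneous components, and it is generated as an $E$-module by $\NN_a$.
\end{lemma}

\begin{proof}
On $\MM$ the eigenvalues of $h_c$ lie in $\{0,\pm1,\pm2\}$, and $(\ad e_c)^3=0$. So $r\ad e_c=\exp(\frac r2\ad e_c)-\exp(-\frac r2\ad e_c)$ preserves $\NN$, and therefore so does $r\ad h_c$. For short $b$, the component $\MM_b$ is the eigenspace of $h_b$ with eigenvalue $2$. The projection onto it is a polynomial in $\ad h_b$ over $k$ without constant term. Hence $\NN$ is graded.

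The $\NN_b$ are conjugate to $\NN_a$ under the $w_c$. Let $b$ be the short simple root and $\beta\in\Phi_b$. Every $v\in\MM_0$ has the form $\sum\theta^i(t)h_{\rho^i\beta}$, so
\begin{equation}\label{zero}
v=\tfrac12[e_{-b},[e_b,v]].
\end{equation}
Thus $\NN_0$ lies in the submodule generated by $\NN_b$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main3}.}
We first show that $E'_\sigma(R,J)$ has level $J$. Let $\tau$ be the graph automorphism of order $2$ that fixes $\alpha$. It fixes the subalgebra $\LL^\rho$ of type $G_2$ pointwise. So the group
\[
\NN=(1+\sigma+\sigma^2)(\LL^\tau\otimes J/J_0)\subset\MM
\]
is $E$-stable. The module $\LL^\tau\cap\LL_a$ has the basis $e_\alpha$, $e_{\rho\alpha}+e_{\rho^2\alpha}$. Multiplied by $t\in J/J_0$, these vectors contribute $X_t$ and $X_{\tr(t)-t}=-X_t$. Hence $\phi^{-1}(\NN)$ has level $J$, and so does its subgroup $E'_\sigma(R,J)$. This proves the uniqueness in (a) and, by \eqref{iff}, part (b).

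\medskip
Now let $H$ have level $J$. Clearly $E'_\sigma(R,J)\subset H$. By \eqref{same}, the group $H_0=HG_\sigma(J_0)$ has level $J$ too. From now on put $\NN=\phi(H_0\cap G_\sigma(J_1))$, so that $\NN_a=\phi(x(J))$.

To prove $H\subset G_\sigma(R,J_1)$, it suffices by \eqref{iff} to show that $HG_\sigma(J_1)$ has level $J_1$. Let $x(t)\in Hz$ with $z\in G_\sigma(J_1)$, and put $v=\phi(z)$. The elements $x(t)$ and $z$ have the same image in $EH_0/H_0$. So $ev-v\in\NN$ if $e\in E$ commutes with $x(t)$, and $ev+v\in\NN$ if $e$ inverts $x(t)$.

The element $w_c^2$ with $\langle a,c^\vee\rangle=1$ inverts $x(t)$. This gives $2v_0\in\NN$, and $v_0\in\NN$ by \eqref{zero}. For each short root $b\neq a$ there is a long root $c$ with $(a,c)\geq0>(b,c)$. Then $x_c(e_c)$ commutes with $x(t)$ and acts on $\MM$ as $1+\ad e_c$. So $[e_c,v]\in\NN$, and $v_b=[e_{-c},[e_c,v_b]]\in\NN$. Consequently $v\equiv X_{t'}\pmod\NN$ for some $t'\in J_1$. Hence $x(t-t')\in H_0$, so $t\in t'+J\subset J_1$.

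\medskip
It remains to identify $H'=[H,E]$. It contains $x(J)$ by Proposition \ref{level}(a), and hence contains $E'_\sigma(R,J)$. We have just seen that $H'\subset H\cap G_\sigma(J_1)$, so Lemma \ref{module} gives $H'\subset E'_\sigma(R,J)G_\sigma(J_0)$. By Theorem \ref{main1}, $[H',E]\subset E'_\sigma(R,J)$. Finally, $E$ is perfect and $[H',E]$ is normal in $HE$, so the three subgroups lemma gives $H'=[H,[E,E]]\subset[H',E]$. \qed

\end{document}
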